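\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\trace}{trace}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of Aleksandrov's theorem in $\HH^n$]
{A short proof of Aleksandrov's theorem for convex functions on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

By Aleksandrov's theorem, a convex function on $\R^n$ has a second order
expansion at almost every point. The usual proof starts from the fact that
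the distributional Hessian, being nonnegative, is a matrix of measures
\cite[Section 6.4]{EG}. On the Heisenberg group $\HH^n$, the notion of
convexity introduced in \cite{DGN} and \cite{LMS} gives a sign only to the
symmetric part $\cH(u)$ of the horizontal Hessian $[X_iX_ju]$. The
antisymmetric part is a multiple of the vertical derivative $u_t$, and the
difficulty is to control it. Ambrosio and Magnani \cite{AM} proved that
functions in the class $BV^2_\HH$ have second order expansions a.e., and
asked whether convex functions belong to this class. Guti\'errez and
Montanari \cite[Theorem 5.1]{GM2} showed that they do, by proving that
$u_t\in L^2_{loc}$. See also \cite{GM1} for $n=1$, \cite{GT} for $n=1,2$,
and \cite{DGNT} for Carnot groups of step two.

The proof in \cite{GM2} follows the method of Trudinger and Wang \cite{TW}.
It establishes a comparison principle for the operator
$\sigma_2(\cH(u))+12n\,u_t^2$, which requires boundary integrals and the
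ellipticity of $\sigma_2$, and then glues $u$ to an explicit barrier. The
shortest earlier proof that we know of is due to Trudinger
\cite[Lemma 4.1]{T}, and applies to a larger class of functions. He
multiplies the operator by the square of a cutoff and integrates by parts,
using that the linearized operator has divergence free coefficients. He then
bounds the symmetric part of these coefficients by the sub-Laplacian
$\Delta_Xu$, absorbs an error term containing the commutators, and concludes
with separate estimates for the integrals of $|Xu|^2$ and $|Xu|\,\Delta_Xu$.

Our aim is to give a simpler proof of the theorem of Guti\'errez and
Montanari. The idea is to apply the cutoff to the function rather than to
the operator. If $u$ is convex, then $f=\chi u$ is supported in a compact set
$K$ and satisfies $\cH(f)+\lambda I\geq0$ for a controlled constant
$\lambda$. A single $2\times2$ principal minor of this matrix has integral
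over $K$ exactly equal to
\[
\lambda^2|K|-12\int f_t^2 .
\]
Since the minor is nonnegative, this is the required estimate. There is no
linearized operator, comparison principle or barrier, and the integration by
parts leaves no boundary or error terms. The same matrix also gives the
bound for the symmetric derivatives, so the regularity theorems of
\cite{LMS} are not needed. The proof that $u\in BV^2_\HH$ uses only calculus
and the Riesz representation theorems. As in \cite{GM2}, the a.e.\ expansion
then follows from the general theorem of \cite{AM} on $BV^2_\HH$ functions.

The identity behind this computation, Lemma \ref{lem:identity}, is not new.
It is the compactly supported form of the divergence identity of
\cite{GM1,GM2}, and its sum over all pairs of vector fields is stated by
Garofalo in \cite[Theorem 1.1]{G}, where it is derived from a Bochner formula.
Integrating a determinant over a compactly supported perturbation of a
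constant matrix is also a classical device in the theory of null
Lagrangians. What we add is the observation that, once $u$ is replaced by
$\chi u$, the compactly supported identity is enough.

Section \ref{sec:prelim} fixes the notation and definitions. Section
\ref{sec:compact} treats functions with compact support, and Section
\ref{sec:osc} deduces an oscillation estimate for smooth convex functions.
The main theorem is stated and proved in Section \ref{sec:main}. The
Appendix, which is not used in that proof, shows that the method also gives
the oscillation estimate of \cite{GM2} for $\sigma_2(\cH)$--convex functions.

\section{Preliminaries and $\cH$--convexity}\label{sec:prelim}

We use the conventions of \cite{GM2}. The group $\HH^n$ is
$\R^n\times\R^n\times\R$, with points $\xi=(x,y,t)$ and product
\[
(x_0,y_0,t_0)\circ(x,y,t)
=\bigl(x_0+x,\;y_0+y,\;t_0+t+2(x\cdot y_0-y\cdot x_0)\bigr).
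\]
Integrals are taken with respect to Lebesgue measure, which is invariant
under left and right translations. The letter $\Omega$ denotes an open subset
of $\HH^n$. The horizontal left invariant vector fields are
\[
X_j=\partial_{x_j}+2y_j\partial_t,\qquad
X_{n+j}=\partial_{y_j}-2x_j\partial_t,\qquad j=1,\dots,n.
\]
They commute with $\partial_t$, and their only nonzero brackets are
\[
[X_j,X_{n+j}]=-[X_{n+j},X_j]=-4\partial_t .
\]
They are divergence free. Hence $\int X_jg=0$ and
$\int f\,X_jg=-\int g\,X_jf$ for $f,g\in C_0^\infty(\HH^n)$.

\subsection{The class $BV^2_\HH$}
A function $v\in L^1(\Omega)$ is in $BV_\HH(\Omega)$ if
\[
\sup\Bigl\{\int_\Omega v\sum_{i=1}^{2n}X_i\phi_i\;:\;
\phi_i\in C_0^\infty(\Omega),\ \sum_{i=1}^{2n}|\phi_i|\leq1\Bigr\}<\infty .
\]
A function $u\in L^1(\Omega)$ is in $BV^2_\HH(\Omega)$ if each distributional
derivative $X_ju$ is a function in $BV_\HH(\Omega)$. A polynomial has
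homogeneous degree at most two if it has the form $Q(x,y)+ct$ with
$\deg Q\leq2$. Let $U_{\xi_0,r}$ be the Carnot--Carath\'eodory ball with
center $\xi_0$ and radius $r$.

\begin{theorem}[{Ambrosio and Magnani \cite[Theorem 3.9]{AM}}]\label{thm:AM}
Let $u\in BV^2_\HH(\Omega)$. For a.e.\ $\xi_0\in\Omega$ there is a polynomial
$P_{\xi_0}$ of homogeneous degree at most two such that
\begin{equation}\label{eq:expansion}
\lim_{r\to0^+}\frac{1}{r^2\,|U_{\xi_0,r}|}
\int_{U_{\xi_0,r}}|u-P_{\xi_0}|=0 .
\end{equation}
\end{theorem}

\subsection{$\cH$--convexity}
For $h\in\R^{2n}$ put $X_h=\sum_jh_jX_j$. The integral curves of $X_h$ are the
horizontal lines $s\mapsto\xi\circ(sh,0)$. For $u\in C^2$ put
\[
\cH(u)=\Bigl[\frac{X_iX_ju+X_jX_iu}{2}\Bigr]_{i,j=1}^{2n},
\qquad\text{so that}\qquad
X_h^2u=\langle\cH(u)h,h\rangle .
\]

\begin{definition}\label{def:convex}
A function $u\in C(\Omega)$ is $\cH$--convex if, for all $\xi\in\HH^n$ and
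$h\in\R^{2n}$, the function $s\mapsto u(\xi\circ(sh,0))$ is convex on every
interval on which it is defined.
\end{definition}

For $u\in C^2(\Omega)$ this means that $\cH(u)\geq0$, which is the definition
in \cite{GM2}. Definition \ref{def:convex} is preserved by locally uniform
limits, so it also covers all such limits of $C^2$ $\cH$--convex functions.
For its equivalence with convexity in the viscosity sense of \cite{LMS}, see
\cite{M}.

\section{An estimate for functions with compact support}\label{sec:compact}

\begin{lemma}\label{lem:identity}
Let $X,Y$ be two of the fields $X_1,\dots,X_{2n}$, and set $Z=XY-YX$ and
$S=\frac12(XY+YX)$. Then, for every $f\in C_0^\infty(\HH^n)$,
\[
\int\bigl\{X^2f\;Y^2f-(Sf)^2\bigr\}=-\frac34\int(Zf)^2 .
\]
\end{lemma}

\begin{proof}
Since $Z$ commutes with $X$ and $Y$, and $XY=S+\frac12Z$, we have
\[
X^2Y^2=X(YX+Z)Y=XY(XY+Z)=S^2+2SZ+\tfrac34Z^2 .
\]
Apply this to $f$, multiply by $f$ and integrate. The operators $X^2$ and $S$
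are symmetric and $Z$ is skew-symmetric. As $S$ and $Z$ commute, $SZ$ is
skew-symmetric too, so $\int f\,SZf=0$. What remains is
$\int X^2f\,Y^2f=\int(Sf)^2-\frac34\int(Zf)^2$.
\end{proof}

\begin{proposition}\label{pro:compact}
Let $f\in C^\infty(\HH^n)$ vanish outside a compact set $K$, and suppose that
$\cH(f)+\lambda I\geq0$ for a constant $\lambda\geq0$. Then
\[
12\int f_t^2\leq\lambda^2|K|
\qquad\text{and}\qquad
\int|X_iX_jf|\leq3\lambda|K|,\quad i,j=1,\dots,2n .
\]
\end{proposition}

\begin{proof}
Take $X=X_1$ and $Y=X_{n+1}$, so that $Z=-4\partial_t$. The corresponding
principal minor of $\cH(f)+\lambda I$ is nonnegative. Since
$\int X^2f=\int Y^2f=0$, Lemma \ref{lem:identity} gives
\[
0\leq\int_K\bigl\{(X^2f+\lambda)(Y^2f+\lambda)-(Sf)^2\bigr\}
=\lambda^2|K|-12\int f_t^2 .
\]
This is the first inequality. By Cauchy--Schwarz it implies
$2\int|f_t|\leq\lambda|K|$.

Now write $\cH(f)+\lambda I=[a_{ij}]$. Then $\int_Ka_{ii}=\lambda|K|$, and
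$|a_{ij}|\leq\frac12(a_{ii}+a_{jj})$ because the matrix is nonnegative. The
second inequality follows by integrating over $K$ the bound
\[
|X_iX_jf|=\bigl|a_{ij}-\lambda\delta_{ij}+\tfrac12[X_i,X_j]f\bigr|
\leq\tfrac12(a_{ii}+a_{jj})+\lambda+2|f_t| . \qedhere
\]
\end{proof}

\section{Oscillation estimate}\label{sec:osc}

\begin{proposition}\label{pro:osc}
Let $\Omega'\Subset\Omega$ be open. There is a constant $C$, depending only
on $\Omega'$ and $\Omega$, such that every $\cH$--convex
$u\in C^\infty(\Omega)$ satisfies
\[
\|X_ju\|_{L^\infty(\Omega')}+\|u_t\|_{L^2(\Omega')}
+\|X_iX_ju\|_{L^1(\Omega')}\leq C\osc_\Omega u,
\qquad i,j=1,\dots,2n .
\]
\end{proposition}

\begin{proof}
We may assume that $M=\osc_\Omega u$ is finite and, after subtracting a
constant, that $|u|\leq M$. Fix $\chi\in C_0^\infty(\Omega)$ with $\chi\geq0$
and $\chi=1$ on $\Omega'$, and let $K$ be its support. Choose $r>0$ such that
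$\xi\circ(h,0)\in\Omega$ whenever $\xi\in K$ and $|h|\leq r$.

Let $|h|=1$. A convex function of one variable lies above its tangent line,
so
\[
\pm r\,X_hu(\xi)\leq u(\xi\circ(\pm rh,0))-u(\xi)\leq M,\qquad\xi\in K .
\]
Thus $|X_hu|\leq M/r$ on $K$, which bounds the first term. Moreover, the
function $f=\chi u$, extended by zero, satisfies
\[
X_h^2f=\chi\,X_h^2u+2\,X_h\chi\;X_hu+u\,X_h^2\chi\geq-C_0M ,
\]
where $C_0$ depends only on $\chi$ and $r$. Hence Proposition
\ref{pro:compact} applies with $\lambda=C_0M$. Since $f=u$ on $\Omega'$, it
bounds the other two terms.
\end{proof}

\section{Aleksandrov's theorem for $\cH$--convex functions}\label{sec:main}

\begin{theorem}[Guti\'errez and Montanari]\label{thm:main}
Let $u$ be $\cH$--convex in $\Omega\subset\HH^n$. Then, in the sense of
distributions, $X_ju\in L^\infty_{loc}(\Omega)$, $u_t\in L^2_{loc}(\Omega)$,
and $X_iX_ju$ is a signed Radon measure for all $i,j=1,\dots,2n$. Moreover,
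$u\in BV^2_\HH(\Omega')$ for every open $\Omega'\Subset\Omega$, and $u$ has
second order horizontal derivatives a.e., in the sense that
\eqref{eq:expansion} holds at a.e.\ $\xi_0\in\Omega$.
\end{theorem}

\begin{proof}
Take open sets $\Omega'\Subset\Omega''\Subset\Omega$ and let
$M=\osc_{\Omega''}u$. Let $\eta_\e\geq0$ be a standard mollifier on
$\R^{2n+1}$. For small $\e$ and $\xi\in\Omega''$ set
\begin{equation}\label{eq:mollify}
u_\e(\xi)=\int\eta_\e(\zeta)\,u(\zeta\circ\xi)\,d\zeta
=\int_\Omega\eta_\e(\zeta\circ\xi^{-1})\,u(\zeta)\,d\zeta .
\end{equation}
The second expression shows that $u_\e$ is smooth. The first shows that
$u_\e\to u$ uniformly on $\Omega''$. It also shows that $u_\e$ is
$\cH$--convex, because
$\zeta\circ(\xi\circ(sh,0))=(\zeta\circ\xi)\circ(sh,0)$.

Apply Proposition \ref{pro:osc} to $u_\e$ on $\Omega'\Subset\Omega''$. For
$\varphi\in C_0^\infty(\Omega')$, integrating by parts and letting $\e\to0$
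gives
\begin{gather*}
\Bigl|\int u\,X_j\varphi\Bigr|\leq CM\|\varphi\|_{L^1},\qquad
\Bigl|\int u\,\varphi_t\Bigr|\leq CM\|\varphi\|_{L^2},\\
\Bigl|\int u\,X_jX_i\varphi\Bigr|\leq CM\|\varphi\|_{L^\infty}.
\end{gather*}
By the Riesz representation theorems, $X_ju\in L^\infty(\Omega')$,
$u_t\in L^2(\Omega')$, and $X_iX_ju$ is a finite signed measure on $\Omega'$.
If $\phi_i\in C_0^\infty(\Omega')$ and $\sum_i|\phi_i|\leq1$, then
\[
\int X_ju\sum_{i=1}^{2n}X_i\phi_i
=-\sum_{i=1}^{2n}\int u\,X_jX_i\phi_i\leq2n\,CM .
\]
Hence $u\in BV^2_\HH(\Omega')$. The last assertion follows from Theorem
\ref{thm:AM}, by exhausting $\Omega$ with countably many sets $\Omega'$.
\end{proof}

\begin{remark}
Membership in $BV^2_\HH$ has to be understood locally, here as in
\cite{GM2}. For example, $1/x_1$ is $\cH$--convex on $(0,1)^{2n+1}$ and is not
integrable there.
\end{remark}

\begin{remark}
Lemma \ref{lem:identity} uses only that $X$ and $Y$ are skew-symmetric and
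commute with $[X,Y]$. So the proof also works in any Carnot group of step
two. In Proposition \ref{pro:compact} one takes each $2\times2$ principal
minor in turn and obtains $\frac34\int([X_i,X_j]f)^2\leq\lambda^2|K|$. This
recovers the result of \cite{DGNT} for convex functions.
\end{remark}

\section{Appendix}

Let $\sigma_2(A)$ be the sum of the $2\times2$ principal minors of a
symmetric $2n\times2n$ matrix $A$, and let $|A|$ be its Hilbert--Schmidt
norm. Since $2\sigma_2(A)=(\trace A)^2-|A|^2$, the set
\[
\Gamma=\{A:\trace A\geq0,\ \sigma_2(A)\geq0\}=\{A:|A|\leq\trace A\}
\]
is a closed convex cone containing the nonnegative matrices. In \cite{GM2},
a function $u\in C^2(\Omega)$ is called $\sigma_2(\cH)$--convex if
$\cH(u)\in\Gamma$ everywhere. For this class the pointwise gradient bound of
Section \ref{sec:osc} is not available. We therefore replace the product
$\chi u$ by a truncation, which is a variant of the gluing used in
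\cite{TW,GM2}.

\begin{proposition}[{\cite[Proposition 4.2]{GM2}}]
If $u\in C^2(\Omega)$ is $\sigma_2(\cH)$--convex and $\Omega'\Subset\Omega$,
then
\[
\int_{\Omega'}\bigl\{\sigma_2(\cH(u))+12n\,u_t^2\bigr\}
\leq C(\Omega',\Omega)\,(\osc_\Omega u)^2 .
\]
\end{proposition}

\begin{proof}
The mollification \eqref{eq:mollify} preserves the hypothesis, because
$\Gamma$ is closed and convex, and it converges locally in $C^2$. After
shrinking $\Omega$ and normalizing, we may thus assume that $u$ is smooth and
$0\leq u\leq1$. Take $\chi$ and $K$ as in Proposition \ref{pro:osc}. Let
$\beta$ be smooth and convex, with $\beta=0$ on $(-\infty,0]$ and $\beta'=1$
on $[1,\infty)$. Put $g=u+3\chi-2$ and $f=\beta(g)$. Then $f=0$ outside $K$,
$f-u$ is constant on $\Omega'$, and
\[
\cH(f)=\beta'(g)\,\cH(u)+3\beta'(g)\,\cH(\chi)+\beta''(g)\,[X_ig\,X_jg].
\]
Let $\lambda=3\sup|\cH(\chi)|$. The matrix $A=\cH(f)+\lambda I$ is the sum of
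$\beta'(g)\cH(u)$ and a nonnegative matrix, so $A\in\Gamma$. Also,
\begin{equation}\label{eq:shift}
\sigma_2(A)=\sigma_2(\cH(f))+(2n-1)\lambda\trace\cH(f)+n(2n-1)\lambda^2 .
\end{equation}
Summing Lemma \ref{lem:identity} over the pairs $X_i,X_j$ with $i<j$ gives
$\int\sigma_2(\cH(f))=-12n\int f_t^2$. Since $\int\trace\cH(f)=0$, we obtain
\[
\int_K\bigl\{\sigma_2(A)+12n\,f_t^2\bigr\}=n(2n-1)\lambda^2|K| .
\]
The integrand is nonnegative on $K$. On $\Omega'$ it is at least
$\sigma_2(\cH(u))+12n\,u_t^2$, by \eqref{eq:shift}.
\end{proof}

\end{document}
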